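\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of the Tight Bound for Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
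The regularity lemma for $k$-uniform hypergraphs produces partitions whose order is bounded by a function at level $k$ of the Ackermann hierarchy. Moshkovitz and Shapira proved that this growth is necessary, even for a very weak notion of regularity.

We give a short, self-contained proof of their theorem. The hypergraph we use is explicit, and the regularity parameter for which the bound holds improves from $2^{-16^k}$ to $2^{-13k}$.
\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz} splits any graph into a bounded number of pieces, most of which behave like random bipartite graphs. It was extended to $3$-uniform hypergraphs by Frankl and R\"odl~\cite{FR}, and to $k$-uniform hypergraphs ($k$-graphs, for short) by Gowers~\cite{Go07} and by Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RSk}. Further versions are due to Tao~\cite{Tao} and to R\"odl and Schacht~\cite{RSc}. To describe the resulting bounds, write $f^{(n)}$ for the $n$-fold iterate of $f$ and put
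$$\Ack_1(n)=2^n, \qquad \Ack_{k+1}(n)=\Ack_k^{(n)}(1)\;.$$
The proofs just mentioned give $\Ack_k$-type bounds on the order of a regular partition of a $k$-graph.

For graphs, Gowers~\cite{Go97} showed that $\Ack_2$-type (that is, tower-type) growth is necessary. His result was sharpened in~\cite{CF,FL} and was given a short proof in~\cite{MS16}. The problem for $k\ge 3$ was settled by Moshkovitz and Shapira~\cite{MS19}, who introduced a weak notion called \emph{$\ang{\delta}$-regularity} and proved the following.

\begin{theo}[Main result, informal statement]\label{theo:informal}
For every $k\ge 2$ there is $\delta>0$ such that, for every $s$, some $k$-graph of density at least $2^{-s-k}$ requires $\Ack_k(s)$ vertex clusters in a $\ang{\delta}$-regular partition.
\end{theo}

By a separate reduction, which we do not repeat, they deduced an $\Ack_k$-type lower bound for the lemma of R\"odl and Schacht~\cite[Section~5]{MS19}. As far as we know, the argument of~\cite{MS19}, whose case $k=3$ is also presented in~\cite{MS3}, is the only previous proof of Theorem~\ref{theo:informal}.

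Here we give a much shorter one. Its tools are the bound on the number of roots of a polynomial and the inequalities of Markov, H\"older and Minkowski. The formal statement, Theorem~\ref{theo:main} below, contains the main theorem of~\cite{MS19} with all of its constants.

\subsection{Simplifications and other aspects of the proof}

\paragraph{Where was the difficulty?}
The proof in~\cite{MS19} rests on a sparse bipartite graph with a one-sided property: a regular partition that is fine on the right must be finer still on the left. That graph is assembled from nested random ``balanced'' graphs. Its analysis sorts the clusters by the first level at which they fail to be fine, and finds witnesses of irregularity at each level using a lemma from~\cite{MS16}. An induction on $k$ then transfers approximate refinement between several sequences of partitions.

\paragraph{What replaces it?}
Our vertices are tuples of independent coordinates, and our graph is given by one explicit equation per level. Independence lets us study each level on its own, so there is no first failure to locate. We measure how well a partition determines a coordinate by the probability that two random points of the same cluster disagree on it. The one-sided property then comes from a single experiment: pick a random edge, move one endpoint within its cluster, and ask whether the equation still holds. The hypergraph is obtained by composing these equations, and each step down in uniformity involves only one bit.

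\paragraph{Why do the errors not accumulate?}
The one-sided property is applied an Ackermann-type number of times, so the error cannot be allowed to grow. A fourth-moment estimate shows that an error $\eta$ on the right yields an error $O(\delta+\eta^2)$ on the left. For $\eta=2^{-O(k)}$ the square absorbs the constant factors lost in passing through all the uniformities. This is why a singly exponential $\delta$ and an initial partition of order $O(k)$ suffice.

\paragraph{What is taken from earlier work?}
Forcing a regular partition through ever finer levels is Gowers' strategy~\cite{Go97}. From~\cite{MS19} we keep the overall plan: prove a one-sided lemma for an intersection of graphs of density $\frac12$, using codegrees to control exceptional vertices; apply it with a set of tuples as one side; and remove the one-sidedness with a tight cycle. Our Claim~\ref{claim:descend} is a form of their Claim~3.1. Coordinates of tower-type lengths, in which earlier coordinates select a test for the next one, appear in the lower bounds for arithmetic regularity of Green~\cite{Gr} and of Hosseini, Lovett, Moshkovitz and Shapira~\cite{HLMS}. Our tests are standard hash functions in the spirit of Wegman and Carter~\cite{WC}, essentially the powering construction of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP}. The blocks in Section~\ref{sec:main} resemble the large intervals of Ketonen and Solovay~\cite{KS}.

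\subsection{Paper overview}

Section~\ref{sec:define} contains the definitions, the formal statement of the theorem, and the statement of the one-sided graph lemma, Lemma~\ref{lemma:core}. Section~\ref{sec:main} derives the theorem from this lemma. Section~\ref{sec:core} proves the lemma and does not depend on Section~\ref{sec:main}.

\section{$\ang{\delta}$-regularity and Proof Overview}\label{sec:define}

The notions in the first two subsections are those of~\cite{MS19}, in lighter notation.

\subsection{Preliminary definitions}

We identify a $k$-partite $k$-graph on vertex classes $(V_1,\ldots,V_k)$ with its edge set, a subset of $V_1\times\cdots\times V_k$. Its \emph{density} is the fraction of this product that it occupies, and $e(\cdot)$ denotes its number of edges. For a bipartite graph $G$ we put $e_G(A,B)=|G\cap(A\times B)|$ and $d_G(A,B)=e_G(A,B)/(|A||B|)$. The notation $\X\prec\X'$ means that the partition $\X$ refines $\X'$.

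\begin{definition}[$k$-partition]\label{def:partition}
A \emph{$k$-partition} $\P=\P^{(1)}\cup\cdots\cup\P^{(k)}$ consists of a partition $\P^{(1)}$ of a vertex set into \emph{clusters} and, for $2\le r\le k$, a partition $\P^{(r)}$ of the $r$-sets that meet $r$ different clusters, subject to the following condition. For each $F\in\P^{(r)}$ there are distinct clusters $Z_1,\ldots,Z_r$ and parts $F_1,\ldots,F_r\in\P^{(r-1)}$ such that every member of $F$ has one vertex in each $Z_j$, and deleting that vertex leaves a member of $F_j$.
\end{definition}

The tuple $(F_1,\ldots,F_r)$ is usually called the polyad underlying $F$; for $r=2$ it is $(Z_2,Z_1)$. For each $j$ we may regard $F$ as a bipartite graph on $(F_j,Z_j)$.

If $U_1,\ldots,U_r$ are disjoint sets, each a union of clusters, then the members of $\P^{(r)}$ contained in $U_1\times\cdots\times U_r$ partition this product. We denote this partition by $\P[U_1,\ldots,U_r]$.

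\subsection{$\ang{\delta}$-regularity of graphs and hypergraphs}

\begin{definition}[graph $\ang{\delta}$-regularity]
A bipartite graph $G$ on $(X,Y)$ is \emph{$\ang{\delta}$-regular} if $d_G(A,B)\ge\frac12 d_G(X,Y)$ whenever $A\sub X$, $B\sub Y$, $|A|\ge\delta|X|$ and $|B|\ge\delta|Y|$.

Given partitions $\X$ of $X$ and $\Y$ of $Y$, we call $\X\cup\Y$ a \emph{$\ang{\delta}$-regular partition} of $G$ if some graph $G'$ with $|G\triangle G'|\le\delta\cdot e(G)$ induces a $\ang{\delta}$-regular graph on every pair $(P,Q)\in\X\times\Y$.
\end{definition}

\begin{definition}[$\ang{\delta}$-good partition]
A $k$-partition $\P$ is \emph{$\ang{\delta}$-good} if, in the notation of Definition~\ref{def:partition}, each $F\in\P^{(r)}$ with $2\le r\le k$ is $\ang{\delta}$-regular as a bipartite graph on $(F_j,Z_j)$, for all $1\le j\le r$.
\end{definition}

\begin{definition}[$\ang{\delta}$-regular partition]
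Let $H$ be a $k$-partite $k$-graph on $(V_1,\ldots,V_k)$, and write $G_H^j$ for $H$ regarded as a bipartite graph on $(\prod_{i\ne j}V_i,\,V_j)$. A \emph{$\ang{\delta}$-regular partition} of $H$ is a $\ang{\delta}$-good $(k-1)$-partition $\P$ with $\P^{(1)}\prec\{V_1,\ldots,V_k\}$ such that, for each $j$, $\P[(V_i)_{i\ne j}]\cup\P[V_j]$ is a $\ang{\delta}$-regular partition of $G_H^j$.
\end{definition}

All of these properties are preserved when $\delta$ is increased.

\subsection{Formal statement of the main result}

\begin{theo}[Main result]\label{theo:main}
Let $k\ge2$ and $s\ge1$ be integers. There are a $k$-partite $k$-graph $H$ of density $2k\cdot 2^{-s-k}$, with vertex classes of equal size, and a partition $\V_0$ of $V(H)$ into $2^{49}k$ parts, with the following property. Every $\ang{2^{-13k}}$-regular partition $\P$ of $H$ with $\P^{(1)}\prec\V_0$ satisfies $|\P^{(1)}|\ge\Ack_k(s)$.
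\end{theo}

Theorem~3 of~\cite{MS19} is the same assertion with density at least $2^{-s-k}$, with $|\V_0|\le 2^{200}k$, and for $\ang{2^{-16^k}}$-regular partitions. It follows from Theorem~\ref{theo:main} because $16^k\ge 13k$.

\subsection{The core construction and proof overview}

In place of approximate refinement we use the following quantity.

\begin{definition}[error]
Let $f$ be a function on a finite set $X$, and let $\X$ be a partition of $X$. Choose $x\in X$ uniformly, and then choose $x'$ uniformly from the part of $\X$ containing $x$. We put
$$\err(f\mid\X)=\Pr[f(x)\ne f(x')]\;.$$
\end{definition}

\begin{fact}\label{fact:round}
Some function $\bar f$ that is constant on each part of $\X$ differs from $f$ on at most $\err(f\mid\X)\cdot|X|$ points.
\end{fact}

Indeed, if on each part we let $\bar f$ be the value of $f$ at a random point of that part, then the expected number of disagreements is exactly $\err(f\mid\X)\cdot|X|$.

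Throughout the paper we use the parameters
$$t_1=8,\qquad t_{i+1}=2^{t_i},\qquad n_i=6t_i,\qquad \Omega_i=\{0,1\}^{n_i}\;.$$
The next claim lets a short string from $\Omega_i$ act as a test on the much longer strings in $\Omega_{i+1}$.

\begin{claim}\label{claim:hash}
For each $i\ge1$ there is a map $h_i\colon\Omega_{i+1}\times\Omega_i\to\{0,1\}$ such that, for all distinct $u,u'\in\Omega_{i+1}$ and a uniformly random $z\in\Omega_i$,
$$\Pr[h_i(u,z)=0]=\frac12\qquad\text{and}\qquad \Pr[h_i(u,z)=h_i(u',z)=0]\le\frac14\Big(1+\frac{6}{t_{i+1}}\Big)\;.$$
\end{claim}

\begin{proof}
Let $\mathbb F$ be the field of order $2^{2t_i}=t_{i+1}^2$, and fix a set $S$ containing half of its elements. Identify $\Omega_i$ with $\mathbb F^3$, and read $u\in\Omega_{i+1}$ as the coefficients of a polynomial over $\mathbb F$ of degree less than $n_{i+1}$. For $z=(\alpha,\beta,\gamma)$ let $h_i(u,z)=0$ if and only if $\beta u(\alpha)+\gamma\in S$. The first assertion holds because $\gamma$ is uniform.

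Counting roots gives $\rho:=\Pr[u(\alpha)=u'(\alpha)]\le n_{i+1}/|\mathbb F|=6/t_{i+1}$. For any $\alpha$ with $u(\alpha)\ne u'(\alpha)$, the pair $(\beta u(\alpha)+\gamma,\ \beta u'(\alpha)+\gamma)$ is uniform on $\mathbb F^2$. So the second probability equals $\rho/2+(1-\rho)/4=(1+\rho)/4$.
\end{proof}

Call a family of functions on a finite set \emph{jointly uniform} if their values at a uniformly random point are mutually independent and each is uniform on its target set. The following lemma is the only source of irregularity in the proof.

\begin{lemma}[Core lemma]\label{lemma:core}
Let $T$ be a finite set of positive integers, and let $(f_i\colon X\to\Omega_{i+1})_{i\in T}$ and $(g_i\colon Y\to\Omega_i)_{i\in T}$ be two jointly uniform families. Put
$$G=\big\{(x,y)\in X\times Y \;:\; h_i(f_i(x),g_i(y))=0\text{ for all }i\in T\big\}\;.$$
If $\X\cup\Y$ is a $\ang{\delta}$-regular partition of $G$, then for each $i\in T$,
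$$\err(f_i\mid\X)\le\max\big\{2^5\delta,\ 2^{15}\err(g_i\mid\Y)^2\big\}\;.$$
\end{lemma}

\begin{remark}\label{remark:degree}
By Claim~\ref{claim:hash} and the joint uniformity of the $g_i$, each $x\in X$ has degree $2^{-|T|}|Y|$ in $G$.
\end{remark}

\paragraph{How is the lemma used?}
Say informally that a partition \emph{knows} a function if the error is small. Lemma~\ref{lemma:core} says that a regular partition which knows a test also knows the string being tested. For $k=2$ the test is the $i$-th coordinate of one vertex and the string is the $(i+1)$-st coordinate of the other. For larger $k$, the string attached to an $r$-tuple is a list of outcomes of tests, which its last vertex performs on strings attached to its first $r-1$ vertices. A good partition that knows the list is regular for each outcome in it. We can therefore apply the lemma again, and continue down to a single vertex.

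\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Fix $k\ge2$ and $s\ge1$. Goodness enters only through the following claim, which is proved in Subsection~\ref{subsec:deferred}.

\begin{claim}\label{claim:descend}
Let $\P$ be a $\ang{\delta}$-good $(k-1)$-partition, let $2\le r\le k-1$, and let $U_1,\ldots,U_r$ be disjoint unions of clusters. Suppose $b\colon U_1\times\cdots\times U_r\to\{0,1\}$ vanishes on exactly half of its domain and $\err(b\mid\P[U_1,\ldots,U_r])\le\e$, where $\e\ge\delta$. Then $\P[U_1,\ldots,U_{r-1}]\cup\P[U_r]$ is a $\ang{2\e}$-regular partition of the bipartite graph $b^{-1}(0)$ on $(U_1\times\cdots\times U_{r-1},\,U_r)$.
\end{claim}

\subsection{Key inductive proof}

\paragraph{Set-up.}
We define certain intervals of positive integers, called \emph{blocks}. The $1$-block starting at $i$ is $\{i\}$. For $r\ge2$, the $r$-block starting at $i$ is the union of $n_{i+1}$ consecutive $(r-1)$-blocks, the first of which starts at $i$. These are its \emph{children}.

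Let $I_1,\ldots,I_s$ be consecutive $(k-1)$-blocks, the first starting at $1$, and define $m$ by $I_1\cup\cdots\cup I_s=\{1,\ldots,m-1\}$. From now on we consider only blocks inside this interval. A routine comparison of recursions, given in Subsection~\ref{subsec:deferred}, shows that
\begin{equation}\label{eq:growth}
t_m\ge\Ack_k(s)\;.
\end{equation}

Let $V=\Omega_1\times\cdots\times\Omega_m$, with coordinate maps $\pi_i\colon V\to\Omega_i$. To an $r$-block $I$ starting at $i$ we attach a \emph{word} $w_I\colon V^r\to\Omega_{i+1}$ and a \emph{bit} $b_I\colon V^r\times V\to\{0,1\}$, by recursion on $r$:
$$
w_I=\begin{cases}\pi_{i+1}&\text{if }r=1,\\ (b_J)_{J\text{ a child of }I}&\text{if }r\ge2,\end{cases}
\qquad\qquad b_I(x,v)=h_i\big(w_I(x),\pi_i(v)\big)\;.
$$
For $r\ge2$ there are $n_{i+1}$ children, each contributing a bit defined on $V^{r-1}\times V=V^r$, so $w_I$ does map $V^r$ to $\Omega_{i+1}$. For a family $\I$ of pairwise disjoint $r$-blocks put
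$$G_\I=\{(x,v)\in V^r\times V \;:\; b_I(x,v)=0\text{ for all }I\in\I\}\;.$$

\begin{claim}\label{claim:blocks}
The bipartite graph $G_\I$ has density $2^{-|\I|}$. If $\X\cup\Y$ is a $\ang{\delta'}$-regular partition of it, then each $I\in\I$ satisfies
$$\err(w_I\mid\X)\le\max\big\{2^5\delta',\ 2^{15}\err(\pi_{\min I}\mid\Y)^2\big\}\;.$$
\end{claim}

\begin{proof}
Apply Lemma~\ref{lemma:core} and Remark~\ref{remark:degree} with $T=\{\min I: I\in\I\}$, $f_{\min I}=w_I$ and $g_i=\pi_i$. We only have to check that the words $(w_I)_{I\in\I}$ are jointly uniform. For $r=1$ they are distinct coordinates. For $r\ge2$, fix $x\in V^{r-1}$ and choose $v\in V$ uniformly. As $J$ ranges over the children of the members of $\I$, the bits $b_J(x,v)$ depend on distinct coordinates $\pi_{\min J}(v)$, so they are independent. Each is unbiased by Claim~\ref{claim:hash}.
\end{proof}

\paragraph{The induction.}
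Put $\delta=2^{-13k}$ and $\e_r=2^{-6(k+r)}$, so that $\e_{r-1}=2^6\e_r$. Since $2^{15}\e_1^2=2^{3-12k}$ and $\e_{k-1}=2^{6-12k}$, we have
\begin{equation}\label{eq:constants}
\max\{2^6k\delta,\ 2^{15}\e_1^2\}\le\e_r\qquad\text{for }1\le r\le k-1\;.
\end{equation}

\begin{lemma}[$r$-graph induction]\label{lemma:ind}
Let $\P$ be a $\ang{\delta}$-good $(k-1)$-partition, let $1\le r\le k-1$, and let $U_1,\ldots,U_r$ be disjoint copies of $V$, each a union of clusters. Let $I$ be an $r$-block and let $\ell\in I$. Suppose that
\begin{enumerate}
\item $\err(\pi_i\mid\P[U_j])\le\e_1$ for all $i\le\ell$ and $j\le r$, and
\item $\err(w_I\mid\P[U_1,\ldots,U_r])\le\e_r$.
\end{enumerate}
Then $\err(\pi_{\ell+1}\mid\P[U_1])\le\e_1$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=1$ then $w_I=\pi_{\ell+1}$, and the conclusion is the second assumption.

Let $r\ge2$ and let $J$ be the child of $I$ containing $\ell$. Since $b_J$ is an entry of $w_I$, we have $\err(b_J\mid\P[U_1,\ldots,U_r])\le\e_r$. The graph $b_J^{-1}(0)=G_{\{J\}}$ has density $\frac12$, so by Claim~\ref{claim:descend}, $\P[U_1,\ldots,U_{r-1}]\cup\P[U_r]$ is a $\ang{2\e_r}$-regular partition of it. As $\min J\le\ell$, Claim~\ref{claim:blocks}, the first assumption and~\eqref{eq:constants} give
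$$\err(w_J\mid\P[U_1,\ldots,U_{r-1}])\le\max\{2^6\e_r,\ 2^{15}\e_1^2\}=\e_{r-1}\;.$$
Now apply the induction hypothesis to $J$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take disjoint copies $U_c$ of $V$, indexed by $c\in\mathbb Z_{2k}$. Let $H_c$ be the copy of $G_{\{I_1,\ldots,I_s\}}\sub V^k$ in $U_{c+1}\times\cdots\times U_{c+k}$, and let $H=\bigcup_c H_c$. Then $H$ is $k$-partite, with classes $V_j=U_j\cup U_{j+k}$ for $1\le j\le k$. The $2k$ index sets $\{c+1,\ldots,c+k\}$ are distinct, so $e(H)=2k\cdot e(H_c)=2k\cdot2^{-s}|V|^k$, and $H$ has density $2k\cdot 2^{-s-k}$. Let $\V_0$ split each $U_c$ according to the value of $\pi_1$. It has $2k|\Omega_1|=2^{49}k$ parts.

Let $\P$ be a $\ang{\delta}$-regular partition of $H$ with $\P^{(1)}\prec\V_0$. Regard $H_c$ as a bipartite graph on $(U_{c+1}\times\cdots\times U_{c+k-1},\,U_{c+k})$. It is an induced subgraph of $G_H^j$, where $j\equiv c\pmod k$, and both of its sides are unions of parts of $\P$. At most $\delta\cdot e(H)=2k\delta\cdot e(H_c)$ edge changes make all pairs of parts in $G_H^j$ $\ang{\delta}$-regular. Hence
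\begin{equation}\label{eq:top}
\P[U_{c+1},\ldots,U_{c+k-1}]\cup\P[U_{c+k}]\ \text{ is a $\ang{2k\delta}$-regular partition of }H_c\;.
\end{equation}

We show by induction on $\ell=1,\ldots,m$ that
\begin{equation}\label{eq:know}
\err(\pi_i\mid\P[U_c])\le\e_1\qquad\text{for all }i\le\ell\text{ and }c\in\mathbb Z_{2k}\;.
\end{equation}
For $\ell=1$ the errors are zero, since $\P^{(1)}\prec\V_0$. Assume~\eqref{eq:know} for some $\ell<m$, and let $I$ be the block among $I_1,\ldots,I_s$ that contains $\ell$. For each $c$, Claim~\ref{claim:blocks} together with~\eqref{eq:top}, \eqref{eq:know} and~\eqref{eq:constants} gives
$$\err(w_I\mid\P[U_{c+1},\ldots,U_{c+k-1}])\le\max\{2^6k\delta,\ 2^{15}\e_1^2\}\le\e_{k-1}\;.$$
Lemma~\ref{lemma:ind} with $r=k-1$ now yields $\err(\pi_{\ell+1}\mid\P[U_{c+1}])\le\e_1$. As $c$ was arbitrary, \eqref{eq:know} holds for $\ell+1$.

By~\eqref{eq:know} and Fact~\ref{fact:round}, $\pi_m$ agrees on at least half of $U_1$ with a function that takes at most $|\P^{(1)}|$ values. Since $\pi_m$ takes all values in $\Omega_m$ equally often, \eqref{eq:growth} gives
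$$|\P^{(1)}|\ge\tfrac12|\Omega_m|\ge t_m\ge\Ack_k(s)\;,$$
as required.
\end{proof}

\begin{remark}
The only property of $V$ that we used is that $\pi_1,\ldots,\pi_m$ are jointly uniform. Replacing $V$ by $V\times\{1,\ldots,N\}$ therefore gives arbitrarily large examples.
\end{remark}

\subsection{Deferred proofs}\label{subsec:deferred}

\begin{proof}[Proof of Claim~\ref{claim:descend}]
Put $G=b^{-1}(0)$. By Fact~\ref{fact:round} there is a union $G'$ of members of $\P[U_1,\ldots,U_r]$ with $|G\triangle G'|\le\e|U_1|\cdots|U_r|=2\e\cdot e(G)$. Let $P\in\P[U_1,\ldots,U_{r-1}]$ and $Q\in\P[U_r]$. By Definition~\ref{def:partition}, each member of $\P[U_1,\ldots,U_r]$ is either disjoint from $P\times Q$ or contained in it. In the latter case it is a $\ang{\delta}$-regular graph on $(P,Q)$, because $\P$ is good. Thus $G'\cap(P\times Q)$ is an edge-disjoint union of $\ang{\delta}$-regular graphs on $(P,Q)$. Summing the inequalities $d(A,B)\ge\frac12d(P,Q)$ over these graphs shows that the union is $\ang{\delta}$-regular, and hence $\ang{2\e}$-regular.
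\end{proof}

\begin{proof}[Proof of~\eqref{eq:growth}]
Each $\Ack_r$ is increasing and satisfies $\Ack_r(i)\ge i$, and clearly $t_i\ge\Ack_2(i)$. If $k=2$ then $m=s+1$ and we are done. Otherwise, let $A_r(i)$ be the first integer after the $r$-block starting at $i$. Then $A_2(i)=i+n_{i+1}\ge\Ack_2(i)$, and by induction on $r\ge3$,
$$A_r(i)=A_{r-1}^{(n_{i+1})}(i)\ge\Ack_{r-1}^{(n_{i+1})}(i)\ge\Ack_{r-1}^{(i)}(1)=\Ack_r(i)\;.$$
So for $k\ge3$ we get $t_m\ge m=A_{k-1}^{(s)}(1)\ge\Ack_{k-1}^{(s)}(1)=\Ack_k(s)$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:core}}\label{sec:core}

In this section $G$, $\X$, $\Y$ and $\delta$ are as in Lemma~\ref{lemma:core}. We may assume that $\delta\le\frac12$, since otherwise the lemma is trivial. We write $P_x\in\X$ and $Q_y\in\Y$ for the parts containing $x$ and $y$, and $\Ex_{(x,y)\in G}$ for the average over the edges of $G$.

\subsection{Key properties of the core construction}

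The first property says that a typical edge lies in a pair of parts with no large empty rectangle. For $P\in\X$ and $Q\in\Y$ let
$$a(P,Q)=\max\Big\{\frac{|P'|}{|P|} \;:\; P'\sub P,\ Q'\sub Q,\ |Q'|\ge\tfrac12|Q|,\ e_G(P',Q')=0\Big\}\;,$$
where $P'$ may be empty.

\begin{claim}[Key Property I]\label{claim:holes}
We have $\Ex_{(x,y)\in G}\,a(P_x,Q_y)\le5\delta$.
\end{claim}

\begin{proof}
Let $G'$ witness the regularity of $\X\cup\Y$. Fix $P$ and $Q$, and let $P',Q'$ attain $a=a(P,Q)$. Let $\Delta^+$ and $\Delta^-$ count the edges added and removed inside $P\times Q$ in passing from $G$ to $G'$. If $a\ge\delta$, then the regularity of $G'$ on $(P,Q)$ gives
$$\Delta^+\ge e_{G'}(P',Q')\ge\tfrac12d_{G'}(P,Q)|P'||Q'|\ge\tfrac a4\,e_{G'}(P,Q)\;,$$
and so $a\cdot e_G(P,Q)\le a\cdot e_{G'}(P,Q)+\Delta^-\le4(\Delta^++\Delta^-)$. If $a<\delta$, then $a\cdot e_G(P,Q)\le\delta\cdot e_G(P,Q)$. Summing over all pairs,
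$$\sum_{P,Q}a(P,Q)\,e_G(P,Q)\le4|G\triangle G'|+\delta\cdot e(G)\le5\delta\cdot e(G)\;,$$
which is the claim.
\end{proof}

The second property says that few edges join two small sets, however sparse $G$ is.

\begin{claim}[Key Property II]\label{claim:mixing}
If $\phi\colon X\to[0,1]$ has mean $\e$, and $B\sub Y$ has size at most $\beta|Y|$, then
$$\Big(\Ex_{(x,y)\in G}\,\phi(x)\one_B(y)\Big)^2\le2\beta\e^{3/2}\;.$$
\end{claim}

\begin{proof}
Let $p=2^{-|T|}$ be the density of $G$. Choose $x_1,x_2\in X$ and $y\in Y$ uniformly and independently, and consider the normalized codegree
$$K(x_1,x_2)=p^{-2}\,\Ex_y\big[\one_G(x_1,y)\one_G(x_2,y)\big]\;.$$
Since the $g_i$ are jointly uniform, $K$ is a product over $i\in T$, and Claim~\ref{claim:hash} gives
$$K(x_1,x_2)\le\prod_{i\in T}\Big(1+\frac{6}{t_{i+1}}+\one[f_i(x_1)=f_i(x_2)]\Big)\;.$$
Since the $f_i$ are jointly uniform, these indicators are independent, and the $i$-th has mean $1/|\Omega_{i+1}|\le t_{i+1}^{-4}$. Applying Minkowski's inequality to each factor and using $\sum_{i\ge1}1/t_{i+1}\le 2/256$, we get
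$$\|K\|_4:=(\Ex K^4)^{1/4}\le\prod_{i\in T}\Big(1+\frac7{t_{i+1}}\Big)\le\exp(14/256)\le2\;.$$

The average in the statement equals $\Ex_y\big[\one_B(y)\cdot p^{-1}\Ex_{x_1}[\phi(x_1)\one_G(x_1,y)]\big]$. By the Cauchy--Schwarz inequality in $y$ and then H\"older's inequality, its square is at most
$$\beta\cdot\Ex\big[\phi(x_1)\phi(x_2)K(x_1,x_2)\big]\le\beta\,\big(\Ex\phi^{4/3}\big)^{3/2}\,\|K\|_4\le2\beta\e^{3/2}\;,$$
where the last step uses $\phi^{4/3}\le\phi$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{lemma:core}]
Fix $i\in T$ and put $\e=\err(f_i\mid\X)$ and $\eta=\err(g_i\mid\Y)$. Let $\phi(x)$ be the fraction of $x'\in P_x$ with $f_i(x')\ne f_i(x)$, so that $\phi$ has mean $\e$. Let $B$ be the set of $y\in Y$ such that $g_i(y')\ne g_i(y)$ for more than half of the $y'\in Q_y$. By Markov's inequality, $|B|\le2\eta|Y|$.

Choose an edge $(x,y)$ of $G$ uniformly, and then choose $x'\in P_x$ uniformly. By Remark~\ref{remark:degree}, $x$ is uniform on $X$. Let $D$ be the event that
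$$h_i(f_i(x'),g_i(y))=1\;.$$
We estimate its probability from both sides.

Given $x$ and $x'$, the vertex $y$ is a uniform neighbor of $x$. By joint uniformity, $g_i(y)$ is then uniform on $\{z: h_i(f_i(x),z)=0\}$. So if $f_i(x')\ne f_i(x)$, Claim~\ref{claim:hash} shows that $D$ has conditional probability at least $1-\frac12(1+6/t_{i+1})\ge\frac13$. Therefore
\begin{equation}\label{eq:D1}
\Pr[D]\ge\e/3\;.
\end{equation}

Next fix an edge $(x,y)$ with $y\notin B$. Let $P'$ be the set of $x'\in P_x$ for which $D$ occurs, and let $Q'=\{y'\in Q_y: g_i(y')=g_i(y)\}$. Then $|Q'|\ge\frac12|Q_y|$, and every pair in $P'\times Q'$ violates the $i$-th equation defining $G$. Hence $|P'|/|P_x|\le a(P_x,Q_y)$, and Claim~\ref{claim:holes} gives
\begin{equation}\label{eq:D2}
\Pr[D\text{ and }y\notin B]\le5\delta\;.
\end{equation}

Finally, since $(x,y)$ is an edge, $D$ implies $f_i(x')\ne f_i(x)$. So by Claim~\ref{claim:mixing} with $\beta=2\eta$,
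\begin{equation}\label{eq:D3}
\Pr[D\text{ and }y\in B]\le\Ex_{(x,y)\in G}\,\phi(x)\one_B(y)\le2\eta^{1/2}\e^{3/4}\;.
\end{equation}

Together, \eqref{eq:D1}, \eqref{eq:D2} and~\eqref{eq:D3} give $\e/3\le5\delta+2\eta^{1/2}\e^{3/4}$. If $\e>2^5\delta$ then $5\delta<\e/6$, so $\e^{1/4}\le12\eta^{1/2}$, that is, $\e\le12^4\eta^2\le2^{15}\eta^2$.
\end{proof}

\end{document}
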